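\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}

\title{Sharp Uniform Error Bounds for Doubly Stochastic Scaling\\ at Small Bandwidth and under High-Dimensional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The doubly stochastic normalization of the Gaussian kernel removes the distortion that heteroskedastic noise causes in high dimension. For $n$ noisy samples from a $d$-dimensional manifold, Landa and Cheng showed that the scaling factors concentrate around a population scaling function. They left open how the error depends on the bandwidth $\eps$, and conjectured a uniform expansion of the scaling function in all dimensions. We resolve both questions. First, we bound the largest relative error of the scaling factors with constants that do not depend on $\eps$. The sampling error is $\sqrt{\log n/(n\eps^{d/2})}$, down to the connectivity scale, and the inner products between noise vectors contribute only at second order, which improves the known rate even for fixed $\eps$. Lower bounds show that each term of the estimate is attained up to a constant. Second, we prove the conjectured expansion and extend it to every order. Both results rest on a stability inequality for symmetric scaling that needs neither a lower bound on all entries nor a spectral gap. As applications, we obtain uniform error bounds, explicit in the bandwidth, for robust estimators of the density, the noise magnitudes, and weighted manifold Laplacians.
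\end{abstract}

\section{Introduction}
\subsection{The doubly stochastic normalization}
Graph-based methods of data analysis start from a matrix of affinities between points $y_1,\ldots,y_n\in\R^m$. We study the Gaussian affinities without self-loops,
\begin{equation}
K_{i,j}=\K_\eps(y_i,y_j)\quad (i\neq j),\qquad K_{i,i}=0,\qquad \K_\eps(x,y)=\exp\{-\Vert x-y\Vert^2/\eps\},
\end{equation}
where $\Vert\cdot\Vert$ is the Euclidean norm and $\eps>0$ is the bandwidth. Traditional normalizations divide $K$ by powers of its row sums~\cite{CoifmanLafon}. The doubly stochastic normalization is instead defined implicitly, by
\begin{equation}\label{eq:scaling}
W_{i,j}=d_iK_{i,j}d_j,\qquad\qquad \sum_{j=1}^nW_{i,j}=1,\quad i=1,\ldots,n.
\end{equation}
For $n\geq3$ there is exactly one vector of positive \emph{scaling factors} $d_1,\ldots,d_n$ that solves~\eqref{eq:scaling}; see~\cite{LCK}.

To learn the geometry of a manifold one must let $\eps\to0$ as $n\to\infty$, and several works address this limit. Marshall and Coifman~\cite{MarshallCoifman} identified the limiting differential operators at the population level. For noiseless data on a flat torus, with the periodized Gaussian kernel, Wormell and Reich~\cite{WormellReich} obtained uniform sampling errors of order $n^{-1/2}\eps^{-d/4}$, up to a dimension-dependent power of a logarithm, and deduced spectral convergence. On general manifolds, Cheng and Landa~\cite{ChengLanda} proved convergence rates for the graph Laplacian in the $2$-norm, for a variant of~\eqref{eq:scaling} in which the factors are constrained from below.

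The numbers $\eps\log d_i$ are also potentials of entropic optimal transport. In that literature, Gonz\'alez-Sanz, Nutz and Stromme~\cite{GNS} bound empirical potentials in $L^2$ with polynomial dependence on $\eps$. Belomestny~\cite{Belomestny} gives uniform bounds whose constants are exponential in $1/\eps$ in general, and polynomial under a stability hypothesis that he verifies for weakly interacting costs and for certain finite models. For transport of a measure to itself, Mulcahy and Pal~\cite{MulcahyPal} prove $L^2$ convergence of the gradient of the population potential for the heat kernel on a manifold. Mordant~\cite{Mordant} derives pointwise limit theorems on Euclidean domains, and a second-order expansion under an assumed uniform $\mathcal{C}^4$ bound on the rescaled potentials.

\subsection{The influence of noise}
Suppose that $y_i=x_i+\eta_i$, where $x_i$ is a clean point and $\eta_i$ is centered noise. For $i\neq j$,
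\begin{equation}\label{eq:xi}
\Vert y_i-y_j\Vert^2=\Vert x_i-x_j\Vert^2+\Vert\eta_i\Vert^2+\Vert\eta_j\Vert^2-\eps\,\xi_{i,j},\qquad
\xi_{i,j}:=\frac2\eps\big(\langle\eta_i,\eta_j\rangle-\langle x_i-x_j,\eta_i-\eta_j\rangle\big).
\end{equation}
In high dimension $\xi_{i,j}$ can be small although the magnitudes $\Vert\eta_i\Vert^2$ are large~\cite{ElKaroui}. The magnitudes act on $K$ by a diagonal scaling, which~\eqref{eq:scaling} cancels. This observation is due to Landa, Coifman and Kluger~\cite{LCK}.

The work closest to ours is that of Landa and Cheng~\cite{LandaCheng}. They sample the $x_i$ from a density $q$ on a closed manifold, allow noise of sub-Gaussian norm $E\lesssim m^{-1/4}/\sqrt{\log m}$, and take $m$ to be at least a power of $n$. Their Theorem 2.1 expresses $d_i$ and $W_{i,j}$ through a population scaling function $\rho_\eps$, with a relative error of at most
\begin{equation}\label{eq:old}
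C'(\eps)\max\Big\{E\sqrt{\log m},\ E^2\sqrt{m\log m},\ \sqrt{\log n/n}\Big\}.
\end{equation}
The constant $C'(\eps)$ is unspecified. The proof divides by the smallest off-diagonal entry of the kernel, and so yields a constant that is exponential in $1/\eps$. Their Theorem 2.2 approximates $\rho_\eps$ to order $\eps^2$ in $L^p$ for $p<4/3$, but uniformly only for $d\leq5$ and to order $\eps^{2-d/4}$. In their Section 5 they ask for the dependence of $C'(\eps)$ on $\eps$, and conjecture a uniform error of $\OO(\eps^2)$ for every $d$.

Since then, Kohli et al.~\cite{Kohli} have built on~\eqref{eq:old} to treat manifolds with boundary. Li, Kluger and Landa~\cite{LKL} estimate the noise magnitudes by optimal assignments instead of scaling, with guarantees in a normalized $\ell_1$ norm. To our knowledge, both questions of~\cite{LandaCheng} have remained open.

\subsection{Our results and contributions}
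Section~\ref{sec:main} answers both. Theorem~\ref{thm:main} bounds the relative error of all the scaling factors simultaneously. For a Lipschitz density on a closed manifold, the bound is
\begin{equation}\label{eq:new}
C\left(\sqrt{\frac{\log n}{n\eps^{d/2}}}+E\sqrt{\log n}+\frac{E^2\log n}{\eps}+\frac{E^4m}{\eps^2}\right),
\end{equation}
where $C$ is independent of $\eps$, $n$, $m$ and $E$. Besides making the bandwidth explicit, \eqref{eq:new} replaces the quantity $E^2\sqrt m$ in~\eqref{eq:old} by its square. The theorem needs no lower bound on $m$ in terms of $n$, and it applies to every Ahlfors regular measure. Theorem~\ref{thm:rho} proves the conjecture on $\rho_\eps$ and gives a uniform expansion to every order. Theorem~\ref{thm:lower} shows that each of the four terms in~\eqref{eq:new} is attained, logarithms included. The main tool is Lemma~\ref{lem:stability}, which says that symmetric scaling is stable in the supremum norm whenever one step and two steps of the associated random walk overlap.

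In Section~\ref{sec:applications} we apply these results to the estimators introduced in~\cite{LandaCheng}. We obtain uniform rates that are explicit in the bandwidth, and we remove the unproved hypothesis on $\rho_\eps$ (Assumption 5 there) on which their analysis rested for $d\geq4$. Section~\ref{sec:discussion} lists what remains open. The proofs are in the appendices.

\section{Large sample and small bandwidth behavior of doubly stochastic scaling}\label{sec:main}
Let $n\geq3$, and let the pairs $(x_i,\eta_i)$ be independent and identically distributed, with $x_i\sim\nu$. We write $B_r(x)$ for the closed Euclidean ball.

\begin{assump}\label{as:regular}
The probability measure $\nu$ has compact support $\M\subset\R^m$. There are $d>0$ and $\Lambda\geq1$ such that $\Lambda^{-1}r^d\leq\nu(B_r(x))\leq\Lambda r^d$ for all $x\in\M$ and $r\in(0,1]$.
\end{assump}

\begin{assump}\label{as:noise}
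For every $x\in\M$ and every unit vector $v\in\R^m$, we have $\EE[\eta_i\mid x_i=x]=0$ and $\EE[\exp(\langle\eta_i,v\rangle^2/E^2)\mid x_i=x]\leq2$. The value $E=0$ means that there is no noise.
\end{assump}

Assumption~\ref{as:regular} holds for a density that is bounded above and below on a compact manifold, with or without boundary, and on finite unions of such manifolds of equal dimension. Assumption~\ref{as:noise} is the noise model of~\cite{LandaCheng}. It permits dependent coordinates, outliers, and a noise law that changes with $x$.

The population version of~\eqref{eq:scaling} is
\begin{equation}\label{eq:rho}
\int_\M p_\eps(x,y)\,d\nu(y)=1\quad(x\in\M),\qquad p_\eps(x,y):=\rho_\eps(x)k_\eps(x,y)\rho_\eps(y),\qquad k_\eps:=(\pi\eps)^{-d/2}\K_\eps.
\end{equation}
The kernel is symmetric, continuous and positive on the compact support of $\nu$, so~\eqref{eq:rho} has a unique positive continuous solution $\rho_\eps$~\cite{BLN,KnoppSinkhorn}. We define the errors $u_i$ by the first of the following identities. The second then follows from~\eqref{eq:xi}, for $i\neq j$:
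\begin{equation}\label{eq:u}
d_i=\frac{\rho_\eps(x_i)}{\sqrt{(n-1)(\pi\eps)^{d/2}}}\exp\Big(\frac{\Vert\eta_i\Vert^2}{\eps}+u_i\Big),\qquad\quad
W_{i,j}=\frac{p_\eps(x_i,x_j)}{n-1}\exp(u_i+u_j+\xi_{i,j}).
\end{equation}
Lastly, we measure the drift of a kernel $h$ on $\M\times\M$ by
\begin{equation}
b[h]=\frac1\eps\sup_{x\in\M}\Big\Vert\int_\M h(x,y)(y-x)\,d\nu(y)\Big\Vert,\qquad\qquad b_\eps:=b[p_\eps].
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:regular} and~\ref{as:noise}, there exist $C_0,C>0$, depending only on $d$ and $\Lambda$, with the following properties. For all $\eps\in(0,1]$ we have $C^{-1}\leq\rho_\eps\leq C$ and $b_\eps\leq C\eps^{-1/2}$. Moreover, let $t\geq1$ and $\ell=t\log n$, and suppose that
\begin{equation}\label{eq:H}
C_0E^2(\sqrt m+\ell)\leq\eps\leq1,\qquad\qquad n\eps^{d/2}\geq C_0\,\ell\,\exp\big(C_0E^2\sqrt{m\ell}/\eps\big).
\end{equation}
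Then, with probability at least $1-n^{-t}$,
\begin{align}
\max_i|u_i|&\leq C\Err,\qquad \Err:=\sqrt{\frac{\ell}{n\eps^{d/2}}}+b_\eps E\sqrt\ell+\frac{E^2\ell}{\eps}+\frac{E^4m}{\eps^2},\label{eq:main}\\
|\xi_{i,j}|&\leq\frac C\eps\Big(E\sqrt\ell\,\Vert x_i-x_j\Vert+E^2\sqrt{(m+\ell)\ell}\Big)\qquad\text{for all }i\neq j.\label{eq:mainxi}
\end{align}
\end{theorem}

Fix $t$. If $E^2\sqrt{m\log n}\lesssim\eps$, and in particular if there is no noise, the second condition in~\eqref{eq:H} reads $n\eps^{d/2}\gtrsim\log n$. This is the connectivity scale of the neighborhood graph. In general, the first condition bounds the exponential by $e^{\sqrt\ell}$, so the second holds for large $n$ whenever $n\eps^{d/2}$ grows like a power of $n$.

For fixed $\eps$, the hypotheses of~\cite{LandaCheng} imply~\eqref{eq:H} for large $n$, and~\eqref{eq:u}--\eqref{eq:mainxi} recover the rate~\eqref{eq:old} for $W$. For the scaling factors the rate improves. If $E=m^{-1/3}$, for example, the contribution of the noise drops from $m^{-1/6}$ to $m^{-1/3}$, up to logarithms.

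The proof is in Appendix~\ref{app:main} and has two ingredients. The first is the stability inequality of Lemma~\ref{lem:stability}. Where $u_i$ is largest, the scaling equation forces $u$ to be nearly minimal after one step of the random walk, and nearly maximal after two steps. If the two distributions overlap, then the maximum and the minimum must be close. Comparing the extreme ratios of two scalings is also the starting point of~\cite[Lemma A.2]{LandaCheng}. There, the two extremal rows are compared with each other, which requires all entries to be bounded below, whereas our argument stays near one point. The overlap condition is the one that appears in the zero--two law for Markov operators~\cite{OrnsteinSucheston}. Stability results for general matrices, such as~\cite{KLR,He}, rely instead on a spectral gap, which vanishes here as $\eps\to0$. The second ingredient is Lemma~\ref{lem:rows}, which averages $e^{\xi_{i,j}}$ along a row instead of bounding it entry by entry. The terms that are linear in $\eta_j$ then have mean zero.

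We next turn to $\rho_\eps$, in the manifold setting.

\begin{assump}\label{as:manifold}
$\M$ is a smooth compact $d$-dimensional submanifold without boundary, with volume form $d\mu$, and $d\nu=q\,d\mu$ for a positive continuous function $q$.
\end{assump}

This implies Assumption~\ref{as:regular}. As in~\cite{LandaCheng}, we regard $(\M,q)$ as fixed and placed in $\R^m$ by a rigid motion, so that constants depending on $(\M,q)$ do not depend on $m$. We write $\Delta_\M=-\operatorname{div}\operatorname{grad}$, and we let $\omega$ be the smooth function of Lemma~\ref{lem:laplace}, which depends only on $\M$.

\begin{theorem}\label{thm:rho}
Under Assumption~\ref{as:manifold}, the following hold for every $d\geq1$, with constants independent of $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] $\rho_\eps\to q^{-1/2}$ uniformly as $\eps\to0$. If $q$ is Lipschitz, then $\Vert\rho_\eps-q^{-1/2}\Vert_\infty\leq C\sqrt\eps$ and $b_\eps\leq C$.
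\item[(b)] If $q\in\mathcal{C}^{2N}(\M)$ for an integer $N\geq1$, there are functions $\rho^{(j)}\in\mathcal{C}^{2(N-j)}(\M)$, with $\rho^{(0)}=q^{-1/2}$, such that $\Vert\rho_\eps-\sum_{j=0}^{N-1}\eps^j\rho^{(j)}\Vert_\infty\leq C\eps^N$. In particular, if $q\in\mathcal{C}^4(\M)$, then
\begin{equation}\label{eq:conj}
\big\Vert\rho_\eps-q^{-1/2}F_\eps\big\Vert_\infty\leq C\eps^2,\qquad\qquad F_\eps=1-\frac\eps8\Big(\omega-\frac{\Delta_\M\{q^{1/2}\}}{q^{1/2}}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rho}. Inequality~\eqref{eq:conj} is the conjecture of~\cite{LandaCheng}, with four derivatives of $q$ in place of six.

\begin{remark}
In the arXiv text of~\cite{LandaCheng}, the formula for $F_\eps$ has $\Delta_\M\{q^{-1/2}\}$ in the numerator. The cancellation used in their Appendix C requires $\Delta_\M\{q^{1/2}\}$, so we treat this as a misprint.
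\end{remark}

Let $\Err_*$ denote $\Err$ with $b_\eps$ replaced by $1$. For $q\in\mathcal{C}^2(\M)$ and under~\eqref{eq:H}, the two theorems give
\[
d_i=\frac{\exp(\Vert\eta_i\Vert^2/\eps)}{\sqrt{(n-1)(\pi\eps)^{d/2}q(x_i)}}\big[1+\OO(\eps+\Err_*)\big]
\]
for all $i$, with probability at least $1-n^{-t}$. The next theorem, proved in Appendix~\ref{app:lower}, shows that no term of~\eqref{eq:new} can be reduced in general.

\begin{theorem}\label{thm:lower}
Let $n\to\infty$, where $\eps$, $m$ and $E$ may depend on $n$.
\begin{enumerate}
\item[(a)] Let Assumption~\ref{as:regular} hold, let $E=0$, and fix $a>0$. There are $c,C_1>0$, depending only on $d,\Lambda,a$, such that if $\eps\leq n^{-a}$ and $n\eps^{d/2}\geq C_1\log n$, then with probability tending to one,
\[
\max_i|u_i|\geq c\sqrt{\frac{\log n}{n\eps^{d/2}}}.
\]
\item[(b)] Let $\nu$ be uniform on the unit sphere of $\R^{d+1}\subset\R^m$, and let $\eta_i\sim\mathcal{N}(0,\sigma^2I_m)$ be independent of $x_i$, so that Assumption~\ref{as:noise} holds with $E=2\sigma$. There are $c,C,C_0>0$, depending only on $d$, such that if~\eqref{eq:H} holds with $t=1$, then with probability tending to one,
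\[
\max_i|u_i|\geq c\Big(E\sqrt{\log n}+\frac{E^2\log n}{\eps}+\frac{E^4m}{\eps^2}\Big)-C\sqrt{\frac{\log n}{n\eps^{d/2}}}.
\]
\end{enumerate}
\end{theorem}

In the example of part (b), suppose that~\eqref{eq:H} holds and $n\eps^{d/2}/\log n\to\infty$. Then $\max_i|u_i|\to0$ in probability if and only if $E^2(\sqrt m+\log n)/\eps\to0$.

\section{Applications to inference of density and geometry}\label{sec:applications}
All the estimators in this section were proposed in~\cite{LandaCheng}, where their limits were also identified. Our contribution is the error bounds. Throughout, Assumptions~\ref{as:noise} and~\ref{as:manifold} hold, and $s>0$, $s\neq1$, is fixed. Each statement is to be read as follows: there are $\eps_0,C_0>0$ such that, if $\eps\leq\eps_0$ and~\eqref{eq:H} holds, then with probability at least $1-n^{-t}$ the conclusion holds for all indices simultaneously. The constants, including those in $\OO(\cdot)$, depend only on $\M,q,s$, and on $\alpha,f$ where these appear. The proofs are in Appendix~\ref{app:applications}.

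\subsection{Robust manifold density estimation}
The doubly stochastic kernel density estimator is
$\hat q_i=(n-1)^{-1}\big(\sum_jW_{i,j}^s\big)^{1/(1-s)}$.

\begin{theorem}\label{thm:density}
If $q\in\mathcal{C}^2(\M)$, then
\[
\hat q_i=(\pi\eps)^{d/2}s^{d/(2(s-1))}q(x_i)\big[1+\OO(\eps+\Err_*)\big].
\]
\end{theorem}

With $\eps=(\log n/n)^{2/(d+4)}$, and noise terms of order at most $\eps$, the relative error is $\OO((\log n/n)^{2/(d+4)})$. This is the classical uniform rate of a kernel density estimator on clean data.

\subsection{Recovering noise magnitudes and Euclidean distances}
Let $\hat N_i=\eps\log\big(d_i\sqrt{(n-1)\hat q_i}\big)$, and let $\hat D_{i,j}=\Vert y_i-y_j\Vert^2-\hat N_i-\hat N_j$ for $i\neq j$.

\begin{proposition}\label{prop:noise}
If $q\in\mathcal{C}^2(\M)$, then
\begin{align*}
\hat N_i&=\Vert\eta_i\Vert^2+\eps\frac{d\log s}{4(s-1)}+\OO(\eps^2+\eps\Err_*),\\
\hat D_{i,j}&=\Vert x_i-x_j\Vert^2-\eps\,\xi_{i,j}-\eps\frac{d\log s}{2(s-1)}+\OO(\eps^2+\eps\Err_*).
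\end{align*}
\end{proposition}

Take $E\asymp m^{-1/2}$, which allows noise as large as the signal. Let $\eps=m^{-1/3}$, and suppose that $m\geq\log^3n$ and $n\geq m^{(d+4)/6}\log n$. Up to the explicit shift, every noise magnitude is then recovered with error $\OO(m^{-2/3})$. This is smaller than the $m^{-1/2}$ scale of a single cross term $\eps\xi_{i,j}$.

\subsection{Robust weighted manifold Laplacian approximation}
For $\alpha\in[0,1]$, set
\[
\widetilde W^{(\alpha)}_{i,j}=\frac{W_{i,j}}{(\hat q_i\hat q_j)^{\alpha-1/2}},\qquad
\hat W^{(\alpha)}_{i,j}=\frac{\widetilde W^{(\alpha)}_{i,j}}{\sum_k\widetilde W^{(\alpha)}_{i,k}},\qquad
L^{(\alpha)}=\frac4\eps\big(I_n-\hat W^{(\alpha)}\big),
\]
and let $T^{(\alpha)}f=q^{\alpha-1}\big(\Delta_\M\{fq^{1-\alpha}\}-f\Delta_\M\{q^{1-\alpha}\}\big)$.

\begin{theorem}\label{thm:laplacian}
If $q,f\in\mathcal{C}^4(\M)$, then
\[
\sum_{j=1}^nL^{(\alpha)}_{i,j}f(x_j)=\{T^{(\alpha)}f\}(x_i)+\OO\left(\eps+\sqrt{\frac{\ell}{n\eps^{d/2+1}}}+\frac{E\sqrt\ell}{\eps}+\frac{E^4m}{\eps^{5/2}}\right).
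\]
\end{theorem}

The first two terms are the classical ones for clean data~\cite{Singer}, and they balance at $(\log n/n)^{2/(d+6)}$. Cheng and Landa~\cite{ChengLanda} obtained them for $\alpha=1/2$, in the $2$-norm and for constrained scaling. Here they hold at every point, for every $\alpha$, and for the exact solution of~\eqref{eq:scaling}. In the outlier model of~\cite{ChengLanda}, the noise contributes $\varepsilon_z\eps^{-3/2}$, where $\varepsilon_z$ bounds the inner products that involve noise. When $\varepsilon_z$ and $E$ are of order $m^{-1/2}$, that term vanishes for $\eps\gg m^{-1/3}$, while ours vanish for $\eps\gg m^{-2/5}$, ignoring logarithms.

\section{Discussion}\label{sec:discussion}
Three questions remain. First, Theorem~\ref{thm:lower} concerns the scaling factors themselves. It is not a minimax bound, and we do not claim that the noise terms in Section~\ref{sec:applications} are optimal among all estimators. Second, we have not treated eigenvalues and eigenvectors. The uniform control of $u_i$ may help to carry the spectral results of~\cite{WormellReich} over to curved manifolds and noisy data. Third, Theorem~\ref{thm:main} allows a boundary but Theorem~\ref{thm:rho} does not. Lemma~\ref{lem:stability} reduces a uniform expansion in that case to the construction of an approximate solution in the boundary layer.

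\begin{appendices}
\section{Supporting lemmas}\label{app:lemmas}
Throughout the proofs $\eps\leq1$. The constants $c,C>0$ may change from line to line. They never depend on $\eps,n,m,E,\ell$, nor on $C_0$, which is chosen last.

We let $\ell\geq\log n$ be any real number for which~\eqref{eq:H} holds. An event holds \emph{with high probability} if it fails with probability at most $Cn^2e^{-\ell}$. To reach the probability $1-n^{-t}$ in the statements, take $\ell=C't\log n$ for a large constant $C'$. This changes $C_0$ and the error bounds only by constant factors. We abbreviate
\[
n_\eps=n\eps^{d/2},\qquad\gamma=E\sqrt{\ell/\eps},\qquad\tau=E^2\sqrt{m+\ell}/\eps.
\]
For $C_0\geq1$, condition~\eqref{eq:H} gives
\begin{equation}\label{eq:small}
\max\{\gamma^2,\ \tau,\ \ell/n_\eps\}\leq1/C_0,\qquad \tau^2\leq E^4m/\eps^2+\gamma^2,\qquad\tau\sqrt\ell\leq E^2\sqrt{m\ell}/\eps+1.
\end{equation}
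The upper bound in Assumption~\ref{as:regular} holds trivially for $r>1$. Hence, for $a>0$ and $x\in\M$,
\begin{equation}\label{eq:gauss}
\int e^{-a\Vert x-y\Vert^2/\eps}\,d\nu(y)=\int_0^\infty e^{-v}\,\nu\big(B_{\sqrt{v\eps/a}}(x)\big)\,dv\leq C(\eps/a)^{d/2}.
\end{equation}

\subsection{Concentration of inner products}
\begin{lemma}\label{lem:inner}
Under Assumption~\ref{as:noise}, let $i\neq j$ and $\ell'\geq1$. With probability at least $1-8e^{-\ell'}$,
\[
\Vert\eta_i\Vert\leq3E\sqrt{m+\ell'}\qquad\text{and}\qquad
\eps|\xi_{i,j}|\leq4E\sqrt{\ell'}\,\Vert x_i-x_j\Vert+6E^2\sqrt{(m+\ell')\ell'}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality, for every $v\in\R^m$,
\begin{equation}\label{eq:tail}
\Pr\big\{|\langle\eta_i,v\rangle|>E\Vert v\Vert\sqrt{\ell'}\ \big|\ x_i\big\}\leq2e^{-\ell'}.
\end{equation}
The unit sphere has a $1/2$-net with at most $5^m$ points, and $\Vert\eta_i\Vert$ is at most twice the maximum of $|\langle\eta_i,v\rangle|$ over the net. So $\Vert\eta_i\Vert\leq2E\sqrt{m\log5+\ell'}$ except with probability $2e^{-\ell'}$. Now apply~\eqref{eq:tail} to $\langle\eta_i,x_i-x_j\rangle$, to $\langle\eta_j,x_i-x_j\rangle$ and to $\langle\eta_j,\eta_i\rangle$, each time conditioning on $x_i$, $x_j$ and the second vector.
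\end{proof}

We also use the standard bound on the moment generating function of a centered sub-Gaussian variable~\cite[Proposition 2.5.2]{Vershynin}, together with Jensen's inequality:
\begin{equation}\label{eq:mgf}
1\leq\EE\big[e^{\langle\eta_j,v\rangle}\mid x_j\big]\leq e^{CE^2\Vert v\Vert^2},\qquad v\in\R^m.
\end{equation}

\subsection{Stability of scaling factors}
The following lemma applies to matrices and to integral kernels alike.

\begin{lemma}\label{lem:stability}
Let $P\geq0$ be a measurable kernel on a finite measure space $(X,\lambda)$, with row sums $r(x)=\int P(x,y)\,d\lambda(y)$, and suppose that $\delta:=\sup_x|\log r(x)|<\infty$. Define $Q(x,y)=P(x,y)/r(x)$ and
\[
Q^2(x,z)=\int Q(x,y)Q(y,z)\,d\lambda(y),\qquad\quad\theta=\inf_x\int\min\{Q(x,z),Q^2(x,z)\}\,d\lambda(z).
\]
Let $u$ be bounded and measurable, with $\int e^{u(x)}P(x,y)e^{u(y)}\,d\lambda(y)=1$ for all $x$. Then $\sup|u|\geq\delta/2$. If $\theta>0$ and $\delta\leq\theta/12$, then also
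\[
\sup|u|\leq7\delta/\theta.
\]
\end{lemma}
\begin{proof}
Let $v=e^u$, $a=\inf v$ and $A=\sup v$, and regard $Q$ as a Markov operator. The scaling equation reads $v\,Qv=1/r$. This gives $\delta\leq2\sup|u|$, and also
\begin{equation}\label{eq:vQv}
e^{-\delta}\leq v\,Qv\leq e^\delta.
\end{equation}
Since $a\leq Qv\leq A$, we have $av\leq e^\delta$ and $Av\geq e^{-\delta}$ everywhere. Therefore
\begin{equation}\label{eq:aA}
e^{-\delta}\leq aA\leq e^\delta.
\end{equation}
Define $\phi=1-a/v$ and $\psi=1-v/A$. Both take values in $[0,1]$, we have $\inf\psi=0$, and
\begin{equation}\label{eq:phipsi}
\phi+\psi\geq1-(1-\phi)(1-\psi)=1-a/A.
\end{equation}
By~\eqref{eq:vQv}, \eqref{eq:aA} and Jensen's inequality $Q(1/v)\geq1/Qv$,
\begin{align*}
Q\psi&=1-\frac{Qv}{A}\leq1-\frac{e^{-\delta}}{Av}\leq1-e^{-2\delta}\frac av\leq\phi+2\delta,\\
Q\phi&\leq1-\frac a{Qv}\leq1-e^{-\delta}av\leq1-e^{-2\delta}\frac vA\leq\psi+2\delta.
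\end{align*}
Consequently $Q^2\psi\leq Q\phi+2\delta\leq\psi+4\delta$. Integrating~\eqref{eq:phipsi} against $\min\{Q(x,\cdot),Q^2(x,\cdot)\}$ gives, for every $x$,
\[
\theta(1-a/A)\leq Q\phi(x)+Q^2\psi(x)\leq2\psi(x)+6\delta.
\]
Taking the infimum over $x$, we find $1-a/A\leq6\delta/\theta\leq1/2$, and hence $\log(A/a)\leq12\delta/\theta$. With~\eqref{eq:aA} and $\theta\leq1$, this yields
$\sup|u|=\max\{\log A,-\log a\}\leq(\delta+12\delta/\theta)/2\leq7\delta/\theta$.
\end{proof}

\subsection{Boundedness of the scaling function}
\begin{lemma}\label{lem:bounded}
Under Assumption~\ref{as:regular}, $c\leq\rho_\eps\leq C$ on $\M$, where $c$ and $C$ depend only on $d$ and $\Lambda$.
\end{lemma}
\begin{proof}
Let $y\in\M$ and $B=B_{\sqrt\eps}(y)$. Integrating~\eqref{eq:rho} over $B$ gives
\[
\Lambda\eps^{d/2}\geq\nu(B)\geq\int_B\int_Bp_\eps\,d\nu\,d\nu\geq e^{-4}(\pi\eps)^{-d/2}\Big(\int_B\rho_\eps\,d\nu\Big)^2,
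\]
so $\int_B\rho_\eps\,d\nu\leq C\eps^{d/2}$. If $\Vert y-z\Vert\leq\sqrt\eps$, then $\Vert x-y\Vert^2\leq2\Vert x-z\Vert^2+2\eps$, and thus $\K_\eps(x,z)\leq e\,\K_{2\eps}(x,y)$. We average this inequality over $y\in B_{\sqrt\eps}(z)$, and use Fubini's theorem and~\eqref{eq:gauss}:
\[
\frac1{\rho_\eps(x)}=\int k_\eps(x,z)\rho_\eps(z)\,d\nu(z)\leq C\eps^{-d}\int\K_{2\eps}(x,y)\int_{B_{\sqrt\eps}(y)}\rho_\eps(z)\,d\nu(z)\,d\nu(y)\leq C.
\]
Hence $\rho_\eps\geq c$. Inserting this in~\eqref{eq:rho} gives $1/\rho_\eps(x)\geq c\,\eps^{-d/2}\nu(B_{\sqrt\eps}(x))\geq c$.
\end{proof}

\subsection{Concentration of noisy row sums}
\begin{lemma}\label{lem:rows}
Let Assumptions~\ref{as:regular} and~\ref{as:noise} hold, and fix $s\in\R$ and $a,A>0$. Let $h$ be a deterministic Borel function on $\M\times\M$ with $|h(x,y)|\leq A\eps^{-d/2}e^{-a\Vert x-y\Vert^2/\eps}$. Define
\[
S_i=\frac1{n-1}\sum_{j\neq i}h(x_i,x_j)e^{s\xi_{i,j}},\qquad\qquad\overline S_i=\EE[S_i\mid x_i,\eta_i].
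\]
Then $b[h]\leq C\eps^{-1/2}$. If~\eqref{eq:H} holds with $C_0$ large enough, then with high probability, for all $i$,
\begin{align}
\Big|\overline S_i-\int h(x_i,y)\,d\nu(y)\Big|&\leq C\big(b[h]E\sqrt\ell+\gamma^2+\tau^2\big),\label{eq:rowmean}\\
|S_i-\overline S_i|&\leq C\sqrt{\ell/n_\eps}.\label{eq:rowfluct}
\end{align}
Both right-hand sides are at most $C/\sqrt{C_0}$. The constants depend only on $d,\Lambda,s,a,A$.
\end{lemma}
\begin{proof}
The bound on $b[h]$ follows from~\eqref{eq:gauss}. It gives $b[h]E\sqrt\ell\leq C\gamma$, so the bound $C/\sqrt{C_0}$ follows from~\eqref{eq:small}.

Fix $i$ and write $x=x_i$, $\eta=\eta_i$. For $y\in\M$ let
\[
z(y)=\frac{\Vert y-x\Vert}{\sqrt\eps},\qquad w(y)=\frac{|\langle y-x,\eta\rangle|}{E\sqrt\ell\,\Vert y-x\Vert},\qquad V=1+z^2+w^2,
\]
with $w=0$ when its denominator vanishes. Let $\nu_x$ be the probability measure proportional to $e^{-az^2/2}d\nu$. By Lemma~\ref{lem:inner} with $\ell'=3\ell$, the event
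\[
\mathcal{G}_j=\big\{|\xi_{i,j}|\leq18\big(\gamma z(x_j)+\tau\sqrt\ell\big)\big\},\qquad j\neq i,
\]
fails with probability at most $8e^{-3\ell}$.

\emph{Step 1: typical values of $(x,\eta)$.} Except with probability $Ce^{-\ell}$, the pair $(x,\eta)$ satisfies
\begin{enumerate}
\item[(i)] $\Vert\eta\Vert\leq3E\sqrt{m+\ell}$;
\item[(ii)] $\big|\int h(x,y)\langle y-x,\eta\rangle\,d\nu(y)\big|\leq\eps\,b[h]E\sqrt\ell$;
\item[(iii)] $\Pr\{\mathcal{G}_j^c\mid x,\eta\}\leq e^{-2\ell}$, where the left-hand side does not depend on $j$;
\item[(iv)] $\int e^{w^2}d\nu_x\leq e$.
\end{enumerate}
Indeed, (i) is Lemma~\ref{lem:inner}, (ii) is~\eqref{eq:tail}, and (iii) is Markov's inequality. For (iv), Assumption~\ref{as:noise} and Fubini's theorem give $\EE\int e^{\ell w^2}d\nu_x\leq2$. So $\int e^{\ell w^2}d\nu_x\leq e^\ell$ except with probability $2e^{-\ell}$, and (iv) follows by Jensen's inequality because $\ell\geq1$.

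From now on we condition on such a pair. Let $a_0=\min\{a,1\}/4$. Since $V^2e^{a_0V}\leq Ce^{az^2/2+w^2}$, property (iv) and~\eqref{eq:gauss} give
\begin{equation}\label{eq:V}
\int e^{-az^2}V^2e^{a_0V}d\nu\leq C\eps^{d/2}.
\end{equation}

\emph{Step 2: the conditional mean.} We decompose
\begin{equation}\label{eq:split}
\xi_{i,j}=g(x_j)+\frac2\eps\langle\eta+x-x_j,\eta_j\rangle,\qquad g(y)=\frac2\eps\langle y-x,\eta\rangle,
\end{equation}
where $|g|=2\gamma zw\leq\gamma V$. By~\eqref{eq:mgf} and (i),
\[
\EE\big[e^{s\xi_{i,j}}\mid x,\eta,\ x_j=y\big]=e^{sg(y)+\kappa_s(y)},\qquad0\leq\kappa_s\leq C(\tau^2+\gamma^2z^2).
\]
For large $C_0$ we have $|sg|+\kappa_s\leq C(\gamma+\tau)V\leq a_0V$, and the same holds with $2s$ in place of $s$. The inequality $|e^v-1-v|\leq v^2e^{|v|}$ then gives
\[
\big|e^{sg+\kappa_s}-1-sg\big|\leq C(\gamma^2+\tau^2)V^2e^{a_0V}.
\]
Now $\overline S_i=\int h(x,y)e^{sg+\kappa_s}d\nu(y)$. Bounding the linear term by (ii) and the remainder by~\eqref{eq:V} proves~\eqref{eq:rowmean}.

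\emph{Step 3: the fluctuation.} Given $(x,\eta)$, the variables $Y_j=h(x,x_j)e^{s\xi_{i,j}}$, $j\neq i$, are independent and identically distributed, and so are the $Y_j\mathbf{1}_{\mathcal{G}_j}$. By Step 2 with $2s$ and by~\eqref{eq:V}, $\EE[Y_j^2\mid x,\eta]\leq C\eps^{-d/2}$. Also,
\[
|Y_j|\mathbf{1}_{\mathcal{G}_j}\leq A\eps^{-d/2}\sup_{z\geq0}e^{-az^2+Cz+C\tau\sqrt\ell}\leq C\eps^{-d/2}e^{C\tau\sqrt\ell}.
\]
By the Cauchy--Schwarz inequality and (iii), the truncation changes the conditional mean by at most $C\eps^{-d/4}e^{-\ell}\leq Cn_\eps^{-1/2}$. By (iii) again, all the $\mathcal{G}_j$ occur except with conditional probability $ne^{-2\ell}\leq e^{-\ell}$. Bernstein's inequality for the truncated variables therefore gives, except with conditional probability $3e^{-\ell}$,
\[
|S_i-\overline S_i|\leq C\sqrt{\frac\ell{n_\eps}}+C\frac{\ell}{n_\eps}e^{C\tau\sqrt\ell}.
\]
For large $C_0$, \eqref{eq:small} and the second condition in~\eqref{eq:H} imply $e^{C\tau\sqrt\ell}\leq C\sqrt{n_\eps/\ell}$. This proves~\eqref{eq:rowfluct}, and a union bound over $i$ finishes the proof.
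\end{proof}

\subsection{Gaussian kernel integral asymptotic expansion}
Under Assumption~\ref{as:manifold}, let $G_\eps f(x)=\int_\M k_\eps(x,y)f(y)\,d\mu(y)$. By~\eqref{eq:gauss}, $\Vert G_\eps f\Vert_\infty\leq C\Vert f\Vert_\infty$. The next expansion is standard; its first two terms are in~\cite[Lemma 8]{CoifmanLafon}. We include a proof to record the regularity that it requires.

\begin{lemma}\label{lem:laplace}
There are differential operators $A_j$ on $\M$, of order at most $2j$ and with smooth coefficients, such that for all $N\geq1$ and $f\in\mathcal{C}^{2N}(\M)$,
\[
\Big\Vert G_\eps f-\sum_{j=0}^{N-1}\eps^jA_jf\Big\Vert_\infty\leq C_N\,\eps^N\Vert f\Vert_{\mathcal{C}^{2N}}.
\]
Here $A_0f=f$ and $A_1f=(\omega f-\Delta_\M f)/4$ for a smooth function $\omega$.
\end{lemma}
\begin{proof}
In normal coordinates at $x$, we have $\Vert\exp_xv-x\Vert^2=\Vert v\Vert^2+g_x(v)$ with $g_x(v)=\OO(\Vert v\Vert^4)$, and the volume density is $J_x(v)=1+\OO(\Vert v\Vert^2)$. Both functions are smooth in $(x,v)$. Choose $r_0$ below the injectivity radius such that $|g_x(v)|\leq\Vert v\Vert^2/2$ for $\Vert v\Vert\leq r_0$. Points outside this geodesic ball contribute $\OO(e^{-c/\eps}\Vert f\Vert_\infty)$. With $\beta=\sqrt\eps$, the remaining part of $G_\eps f(x)$ is
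\[
\pi^{-d/2}\int_{\Vert w\Vert\leq r_0/\beta}e^{-\Vert w\Vert^2}\Phi(\beta,w)\,dw,\qquad\Phi(\beta,w)=e^{-g_x(\beta w)/\beta^2}J_x(\beta w)f(\exp_x\beta w).
\]
The identity $g_x(\beta w)/\beta^2=\int_0^1(1-v)D^2g_x(v\beta w)[w,w]\,dv$ shows that $\Phi$ is $\mathcal{C}^{2N}$ in $\beta$, and that for $\Vert\beta w\Vert\leq r_0$,
\[
|\partial_\beta^{2N}\Phi|\leq C\Vert f\Vert_{\mathcal{C}^{2N}}(1+\Vert w\Vert)^Ce^{\Vert w\Vert^2/2}.
\]
Expand $\Phi$ in $\beta$ to degree $2N-1$. The remainder integrates to $\OO(\eps^N\Vert f\Vert_{\mathcal{C}^{2N}})$. The coefficient of $\beta^j$ is a polynomial in $w$, and it is linear in the derivatives of $f$ at $x$ of order at most $j$. It has the parity of $j$, because $\Phi(-\beta,-w)=\Phi(\beta,w)$. So the odd terms integrate to zero. The even terms, integrated over $\R^d$ at the cost of an exponentially small error, define the $A_j$. The coefficient of $\beta^2$ is $\frac12\nabla^2f(x)[w,w]$ plus a multiple of $f(x)$, which gives the form of $A_1$.
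\end{proof}

We record one consequence. If $\chi=\chi_0+\OO(\sqrt\eps)$ uniformly, for a fixed Lipschitz function $\chi_0$, then
\begin{equation}\label{eq:drift}
\sup_{x\in\M}\Big\Vert\int k_\eps(x,y)\chi(y)(y-x)\,d\mu(y)\Big\Vert\leq C\eps.
\end{equation}
Indeed, by~\eqref{eq:gauss}, replacing $\chi(y)$ with $\chi_0(x)$ changes the integral by $\OO(\eps)$. It remains to apply Lemma~\ref{lem:laplace} with $N=1$ to $y\mapsto\langle y-x,v\rangle$, for unit vectors $v$. These functions vanish at $x$, and their $\mathcal{C}^2(\M)$ norms are bounded independently of $x$, $v$ and $m$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
The bounds on $\rho_\eps$ are Lemma~\ref{lem:bounded}. They show that Lemma~\ref{lem:rows} applies to $h=p_\eps$, and in particular that $b_\eps\leq C\eps^{-1/2}$. Inequality~\eqref{eq:mainxi} follows from Lemma~\ref{lem:inner} and a union bound. It remains to prove~\eqref{eq:main}.

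Define
\begin{equation}\label{eq:P}
P_{i,j}=\frac{p_\eps(x_i,x_j)e^{\xi_{i,j}}}{n-1}\quad(i\neq j),\qquad P_{i,i}=0,\qquad r_i=\sum_jP_{i,j}.
\end{equation}
By~\eqref{eq:u}, $W_{i,j}=e^{u_i}P_{i,j}e^{u_j}$. We are therefore in the setting of Lemma~\ref{lem:stability}, with the counting measure on $\{1,\ldots,n\}$. By Lemma~\ref{lem:rows} with $s=1$, together with~\eqref{eq:rho} and~\eqref{eq:small}, with high probability $\max_i|r_i-1|\leq C\Err\leq C/\sqrt{C_0}$. For large $C_0$ it follows that
\begin{equation}\label{eq:delta}
1/2\leq r_i\leq2,\qquad\qquad\delta=\max_i|\log r_i|\leq C\Err\leq C/\sqrt{C_0}.
\end{equation}

We now bound the overlap $\theta$ from below. Under~\eqref{eq:H} some of the $\xi_{i,j}$ may be large, so we count the neighbors of each point and the strongly perturbed edges:
\[
I_i=\{j\neq i:\Vert x_i-x_j\Vert\leq\sqrt\eps\},\qquad J_i=\{j\neq i:\Vert x_i-x_j\Vert\leq2\sqrt\eps,\ |\xi_{i,j}|>1\}.
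\]
Apply Lemma~\ref{lem:rows} with $h=\eps^{-d/2}\mathbf{1}\{\Vert x-y\Vert\leq\sqrt\eps\}$ and $s=0$. With high probability, for all $i$,
\[
|I_i|\geq(n-1)\eps^{d/2}\big(\Lambda^{-1}-C/\sqrt{C_0}\big)\geq n_\eps/(4\Lambda).
\]
Next apply it with $h=\eps^{-d/2}\mathbf{1}\{\Vert x-y\Vert\leq2\sqrt\eps\}$ and $s=-1,0,1$. The function $e^\xi+e^{-\xi}-2$ is nonnegative, and it exceeds $1$ for $|\xi|>1$. The three main terms cancel, so with high probability, for all $i$,
\[
\frac{|J_i|}{(n-1)\eps^{d/2}}\leq\frac1{n-1}\sum_{j\neq i}h(x_i,x_j)\big(e^{\xi_{i,j}}+e^{-\xi_{i,j}}-2\big)\leq\frac C{\sqrt{C_0}}.
\]
Since also $n_\eps\geq C_0$, for large $C_0$ we have $|J_k|+1\leq|I_i|/4$ for all $i$ and $k$.

Let $Q_{j,k}=P_{j,k}/r_j$. By Lemma~\ref{lem:bounded} and~\eqref{eq:delta}, $Q_{j,k}\geq c/n_\eps$ whenever $j\neq k$, $\Vert x_j-x_k\Vert\leq2\sqrt\eps$ and $|\xi_{j,k}|\leq1$. Fix $i$ and take $k\in I_i\setminus J_i$, so that $Q_{i,k}\geq c/n_\eps$. At least $|I_i|/2$ indices $j$ lie in $I_i\setminus(J_i\cup J_k\cup\{k\})$. For each of them, $\Vert x_j-x_k\Vert\leq2\sqrt\eps$, and since $\xi$ is symmetric, both $Q_{i,j}$ and $Q_{j,k}$ are at least $c/n_\eps$. Hence $(Q^2)_{i,k}\geq c/n_\eps$. There are at least $3|I_i|/4$ choices of $k$, so
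\[
\sum_k\min\{Q_{i,k},(Q^2)_{i,k}\}\geq c.
\]
Thus $\theta\geq c$, where $c$ does not depend on $C_0$. By~\eqref{eq:delta}, a large enough $C_0$ ensures $\delta\leq\theta/12$, and Lemma~\ref{lem:stability} gives $\max_i|u_i|\leq C\Err$. \qed

\section{Proof of Theorem~\ref{thm:rho}}\label{app:rho}
By the deterministic bounds in Theorem~\ref{thm:main}, it suffices to treat small $\eps$. We first show that an approximate solution of~\eqref{eq:rho} is uniformly close to $\rho_\eps$. Let $\psi$ be continuous and possibly dependent on $\eps$, with $c\leq\psi\leq C$, and put $\delta=\Vert\log(\psi\,G_\eps\psi/q)\Vert_\infty$. We claim that if $\delta$ is smaller than a constant independent of $\eps$, then
\begin{equation}\label{eq:transfer}
\Vert\rho_\eps-\psi/q\Vert_\infty\leq C\delta.
\end{equation}
Let $\hat\rho=\psi/q$. We apply Lemma~\ref{lem:stability} on $(\M,\nu)$ to $P(x,y)=\hat\rho(x)k_\eps(x,y)\hat\rho(y)$ and $u=\log(\rho_\eps/\hat\rho)$. The row sums are $\psi\,G_\eps\psi/q\leq C$, so $Q(x,y)\geq c\,\eps^{-d/2}$ for $\Vert x-y\Vert\leq2\sqrt\eps$. For $z\in B_{\sqrt\eps}(x)\cap\M$ this gives $Q^2(x,z)\geq c\,\eps^{-d}\nu(B_{\sqrt\eps}(x))\geq c\,\eps^{-d/2}$. Integrating over such $z$ yields $\theta\geq c$, and~\eqref{eq:transfer} follows.

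\emph{Part (a).} Take $\psi=q^{1/2}$. By Lemma~\ref{lem:laplace}, $G_\eps1=1+\OO(\eps)$, so
\[
|G_\eps\psi(x)-\psi(x)|\leq\int k_\eps(x,y)|\psi(y)-\psi(x)|\,d\mu(y)+C\eps.
\]
By~\eqref{eq:gauss} and uniform continuity, the right-hand side tends to zero uniformly. It is $\OO(\sqrt\eps)$ if $q$ is Lipschitz. Now~\eqref{eq:transfer} gives both claims on $\rho_\eps$. In the Lipschitz case, \eqref{eq:drift} with $\chi=\rho_\eps q$ gives $b_\eps\leq C$.

\emph{Part (b).} We extend the two-term approximate solution used in~\cite{ChengLanda,LandaCheng}. Let $\psi_0=q^{1/2}$, and for $1\leq j<N$ define
\[
\psi_j=-\frac1{2\psi_0}\sum_{\substack{j_1+j_2+j_3=j\\ j_1<j,\ j_3<j}}\psi_{j_1}A_{j_2}\psi_{j_3},
\]
where the indices are nonnegative integers. By induction, $\psi_j\in\mathcal{C}^{2(N-j)}(\M)$. Let $\psi=\sum_{j<N}\eps^j\psi_j$, which is bounded above and below for small $\eps$. Applying Lemma~\ref{lem:laplace} to $\psi_{j_3}$ with $N-j_3$ in place of $N$, we get
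\[
\psi\,G_\eps\psi=\sum_{j<N}\eps^j\sum_{j_1+j_2+j_3=j}\psi_{j_1}A_{j_2}\psi_{j_3}+\OO(\eps^N)=q+\OO(\eps^N),
\]
because the recursion makes the inner sum vanish for $j\geq1$. So~\eqref{eq:transfer} proves the expansion, with $\rho^{(j)}=\psi_j/q$. Finally, $\psi_1=-\frac12A_1\psi_0=-\frac18(\omega q^{1/2}-\Delta_\M\{q^{1/2}\})$, which gives~\eqref{eq:conj}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $r_i$ be as in~\eqref{eq:P}. By the first assertion of Lemma~\ref{lem:stability}, for any number $X\leq1$,
\begin{equation}\label{eq:reverse}
\max_ir_i\geq1+X\qquad\Longrightarrow\qquad\max_i|u_i|\geq X/4.
\end{equation}
It therefore suffices to find one large row sum. We take $n$ large throughout.

\emph{Part (a).} Let $J=\lfloor\eps^{-d/16}\rfloor$ and $R=\eps^{1/4}$. Then $J\leq n/n_\eps\leq n/2$ and $c\log n\leq\log J\leq\log n$. The balls $B_R(x_1),\ldots,B_R(x_J)$ are disjoint except with probability $J^2\Lambda(2R)^d\leq C\eps^{d/8}$, which tends to zero. Condition on points $x_1,\ldots,x_J$ for which they are disjoint. For $i\leq J<j$ let
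\[
Y_{i,j}=p_\eps(x_i,x_j)\mathbf{1}\{x_j\in B_R(x_i)\},\qquad\qquad Z_i=\sum_{j>J}(Y_{i,j}-\EE Y_{i,j}).
\]
By Lemma~\ref{lem:bounded}, Assumption~\ref{as:regular}, \eqref{eq:rho} and~\eqref{eq:gauss},
\[
0\leq Y_{i,j}\leq C\eps^{-d/2},\qquad1-Ce^{-1/(2\sqrt\eps)}\leq\EE Y_{i,j}\leq1,\qquad\EE Y_{i,j}^2\geq c\,\eps^{-d/2}.
\]
Since $\eps\to0$, also $\operatorname{Var}Y_{i,j}\geq c\,\eps^{-d/2}$.

Split the indices $j>J$ into $k=\lfloor(\log J)/4\rfloor$ blocks, each of size at least $n/(4k)$. For a fixed $i$, the Berry--Esseen theorem shows that the distribution function of each standardized block sum is within $C\sqrt{k/n_\eps}\leq C/\sqrt{C_1}$ of the standard normal one. So for large $C_1$, each centered block sum exceeds half its standard deviation with probability at least $e^{-2}$. The blocks are independent, and hence
\[
\Pr\big\{Z_i>c\,n\sqrt{k/n_\eps}\big\}\geq e^{-2k}\geq J^{-1/2}.
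\]

Recall that a family of random variables is negatively associated if increasing functions of disjoint subfamilies have nonpositive covariance. For each $j$, the vector $(Y_{i,j})_{i\leq J}$ has this property. Indeed, it is nonnegative with at most one nonzero coordinate, so two such functions, shifted to vanish at the origin, are nonnegative and have product zero. Negative association is preserved under independent unions and under increasing functions of disjoint subfamilies, and it implies $\Pr\{Z_i\leq z\text{ for all }i\}\leq\prod_i\Pr\{Z_i\leq z\}$; see~\cite{JoagDev}. Therefore, except with probability $(1-J^{-1/2})^J\to0$, some $i\leq J$ has $Z_i>c\,n\sqrt{k/n_\eps}$. For this $i$,
\[
r_i\geq\frac1n\sum_{j>J}Y_{i,j}\geq1-\frac1{n_\eps}-Ce^{-n^{a/2}/2}+c\sqrt{\frac{\log n}{n_\eps}}.
\]
The two negative terms are of smaller order than the last one, and~\eqref{eq:reverse} concludes the proof.

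\emph{Part (b).} By uniqueness and symmetry, $\rho_\eps$ is constant. Choose a measurable field $v(x)$ of unit tangent vectors, and call an index $i$ \emph{extreme} if
\[
\langle\eta_i,x_i\rangle\leq-\sigma\sqrt{(\log n)/2},\qquad\quad\langle\eta_i,v(x_i)\rangle\geq\sigma\sqrt{(\log n)/2},
\]
and the component of $\eta_i$ orthogonal to $x_i$ and $v(x_i)$ has squared norm at least $\sigma^2(m-2)/2$. These three events are independent. The first two each have probability at least $cn^{-1/4}/\sqrt{\log n}$, and the third has probability at least $1/12$ by the Paley--Zygmund inequality. Different indices are independent, so an extreme index exists with probability tending to one.

Let $i$ be extreme and write $x=x_i$, $\eta=\eta_i$. Then $\Vert\eta\Vert^2\geq\sigma^2m/2$. By~\eqref{eq:split}, the conditional mean $\overline r_i=\EE[r_i\mid x_i,\eta_i]$ satisfies
\begin{align*}
\overline r_i&=\int p_\eps(x,y)\exp\Big(\frac2\eps\langle y-x,\eta\rangle+\frac{2\sigma^2}{\eps^2}\Vert\eta+x-y\Vert^2\Big)d\nu(y)\\
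&\geq e^{\sigma^4m/\eps^2}\int p_\eps(x,y)e^{\beta\langle y-x,\eta\rangle}d\nu(y),\qquad\qquad\beta:=\frac2\eps-\frac{4\sigma^2}{\eps^2}\geq\frac1\eps.
\end{align*}
On the sphere, $y-x=y'-\frac12\Vert y-x\Vert^2x$, where $y'$ is the projection of $y$ on the tangent space at $x$. The probability measure $p_\eps(x,y)d\nu(y)$ is invariant under orthogonal transformations of $y'$. We average over $y'\mapsto-y'$, and use $\langle x,\eta\rangle\leq0$ together with $e^{v_1}\cosh v_2\geq1+v_1+v_2^2/2$ for $v_1\geq0$. The last integral is then at least
\[
1+\frac\beta2|\langle x,\eta\rangle|\int p_\eps\Vert y-x\Vert^2d\nu+\frac{\beta^2}{2d}\langle\eta,v(x)\rangle^2\int p_\eps\Vert y'\Vert^2d\nu.
\]
Both integrals are at least $c\eps$. To see this, note that for a small constant $c_1$, Assumption~\ref{as:regular} gives the annulus $c_1\sqrt\eps<\Vert y-x\Vert\leq\sqrt\eps$ measure at least $\eps^{d/2}/(2\Lambda)$. On this annulus, $p_\eps\geq c\,\eps^{-d/2}$ and $\Vert y'\Vert^2\geq\frac34\Vert y-x\Vert^2$. We conclude that
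\[
\overline r_i\geq1+c\big(\sigma\sqrt{\log n}+\sigma^2\log n/\eps+\sigma^4m/\eps^2\big).
\]
By~\eqref{eq:rowfluct} with $\ell=3\log n$, with probability tending to one we have $r_i\geq\overline r_i-C\sqrt{\log n/n_\eps}$ for all $i$ simultaneously. The claim follows from~\eqref{eq:reverse}. \qed

\section{Proofs for Section~\ref{sec:applications}}\label{app:applications}
All the random estimates below hold with high probability, uniformly in the indices. We choose $\eps_0$ small and $C_0$ large, so that $\eps$, $\gamma$ and $\Err_*$ are as small as needed.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $h(x,y)=\rho_\eps^s(x)k_{\eps/s}(x,y)\rho_\eps^s(y)$, so that $p_\eps^s=(\pi\eps)^{d(1-s)/2}s^{-d/2}h$. Define
\[
H_\eps(x)=\int h(x,y)\,d\nu(y)=\rho_\eps^s(x)\,G_{\eps/s}\{\rho_\eps^sq\}(x).
\]
Theorem~\ref{thm:rho} gives $\rho_\eps=q^{-1/2}+\OO(\eps)$. Hence $H_\eps=q^{1-s}+\OO(\eps)$ by Lemma~\ref{lem:laplace}, and $b[h]\leq C$ by~\eqref{eq:drift} at bandwidth $\eps/s$. By~\eqref{eq:u}, Theorem~\ref{thm:main} with $b_\eps\leq C$, and Lemma~\ref{lem:rows},
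\[
\sum_jW_{i,j}^s=(n-1)^{1-s}(\pi\eps)^{d(1-s)/2}s^{-d/2}H_\eps(x_i)\big[1+\OO(\Err_*)\big].
\]
Raising this to the power $1/(1-s)$ gives
\begin{equation}\label{eq:qhat}
\hat q_i=(\pi\eps)^{d/2}s^{d/(2(s-1))}H_\eps(x_i)^{1/(1-s)}\big[1+\OO(\Err_*)\big],
\end{equation}
and $H_\eps^{1/(1-s)}=q+\OO(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
By~\eqref{eq:u} and Theorems~\ref{thm:main}, \ref{thm:rho} and~\ref{thm:density},
\[
d_i\sqrt{(n-1)\hat q_i}=e^{\Vert\eta_i\Vert^2/\eps}\,s^{d/(4(s-1))}\big[1+\OO(\eps+\Err_*)\big].
\]
Taking logarithms gives the formula for $\hat N_i$. The formula for $\hat D_{i,j}$ then follows from~\eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplacian}]
Consider families of functions of the form $\chi_0+\eps\chi_1+\OO(\eps^2)$, where $\chi_0\in\mathcal{C}^4(\M)$ is positive, $\chi_1\in\mathcal{C}^2(\M)$, and the remainder is uniform. This class is closed under products and real powers and, by Lemma~\ref{lem:laplace}, under $G_{\eps/s}$. It contains $\rho_\eps$ by~\eqref{eq:conj}, and hence it contains $H_\eps$. Therefore
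\[
q\,\rho_\eps\,H_\eps^{(1/2-\alpha)/(1-s)}=\chi+\OO(\eps^2),\qquad\chi=q^{1-\alpha}+\eps\chi_1,\qquad\chi_1\in\mathcal{C}^2(\M).
\]
Define
\[
h_0(x,y)=k_\eps(x,y)\frac{\chi(y)}{q(y)},\qquad\qquad h_1(x,y)=h_0(x,y)\frac{f(x)-f(y)}{\sqrt\eps}.
\]
By~\eqref{eq:u}, \eqref{eq:main} and~\eqref{eq:qhat}, we have $\widetilde W^{(\alpha)}_{i,j}=c_i\,h_0(x_i,x_j)e^{\xi_{i,j}}(1+e_j)$ for $j\neq i$, where $c_i>0$ does not depend on $j$ and $\max_j|e_j|\leq C(\eps^2+\Err_*)$. Consequently,
\begin{equation}\label{eq:ratio}
\sum_jL^{(\alpha)}_{i,j}f(x_j)=\frac4{\sqrt\eps}\cdot\frac{(n-1)^{-1}\sum_{j\neq i}h_1(x_i,x_j)e^{\xi_{i,j}}(1+e_j)}{(n-1)^{-1}\sum_{j\neq i}h_0(x_i,x_j)e^{\xi_{i,j}}(1+e_j)}.
\end{equation}
Since $f$ is Lipschitz, Lemma~\ref{lem:rows} applies with $a=1/2$ and exponent $1$ to each of $h_0$, $h_1$ and $|h_1|$, and in each case $b[h]E\sqrt\ell\leq C\gamma$. The row sums for $h_0$ and $|h_1|$ are bounded, so removing the factors $1+e_j$ changes the numerator and the denominator by $\OO(\eps^2+\Err_*)$. With $\Err'=\eps^2+\Err_*+\gamma$, the denominator in~\eqref{eq:ratio} is therefore
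\[
G_\eps\chi(x_i)+\OO(\Err')=q^{1-\alpha}(x_i)+\OO(\eps+\Err'),
\]
which is bounded away from zero. The numerator is $\eps^{-1/2}\big(fG_\eps\chi-G_\eps\{f\chi\}\big)(x_i)+\OO(\Err')$. Apply Lemma~\ref{lem:laplace} with $N=2$ to $q^{1-\alpha}$ and $fq^{1-\alpha}$, and with $N=1$ to $\chi_1$ and $f\chi_1$. This gives
\[
fG_\eps\chi-G_\eps\{f\chi\}=\frac\eps4\,q^{1-\alpha}\,T^{(\alpha)}f+\OO(\eps^2).
\]
So~\eqref{eq:ratio} equals $\{T^{(\alpha)}f\}(x_i)+\OO(\eps+\Err'/\sqrt\eps)$. Finally, $E\sqrt\ell\leq\gamma$, $E^2\ell/\eps=\gamma^2\leq\gamma$ and $\gamma/\sqrt\eps=E\sqrt\ell/\eps$, so this error has the stated order.
\end{proof}
\end{appendices}

\end{document}
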